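\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper,margin=1.2in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Szarek-type inequalities for chaoses of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szarek's inequality is expected to extend to chaoses of order $d$ as $\|h\|_2\le 2^{d/2}\|h\|_1$. We prove this bound, for every $d$, for a class of distributions containing the Gaussian and the uniform ones. The base $\sqrt2$ is optimal. For Wiener chaos we determine the optimal base in the $L_p$--$L_q$ comparison for all $1\le p\le 2\le q$. For Rademacher chaos we determine it when $q=2$ and $p$ is close to $2$, and show that it is unchanged by small perturbations of the distribution. We also show that the bound $2^{d/2}$ is false for Rademacher chaoses with vector coefficients. The scalar Rademacher case at $p=1$ is left open.
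\end{abstract}

\maketitle

\begin{footnotesize}
\noindent {\em 2020 Mathematics Subject Classification.} Primary 60E15; Secondary 42C10, 46B09.

\noindent {\em Key words. Khinchin inequality, polynomial chaos, moment comparison, complex hypercontractivity.}
\end{footnotesize}

\section{Introduction}

Let $\e_1,\e_2,\dots$ be independent uniform random signs. Szarek \cite{Sza} proved that
\begin{equation}\label{eq:Sza}
\Big\|\sum_j a_j\e_j\Big\|_2\le\sqrt2\,\Big\|\sum_j a_j\e_j\Big\|_1,
\end{equation}
with equality for $\e_1+\e_2$. Haagerup \cite{Haa} found the corresponding constants for all $L_p$ norms, and Lata\l a and Oleszkiewicz \cite{LO} proved \eqref{eq:Sza} for coefficients in any normed space. Eskenazis, Nayar and Tkocz \cite{ENT} studied how such sharp inequalities depend on the underlying distribution. They showed that $(1,1,0,\dots,0)$ remains extremal under small perturbations of the Rademacher law, among weights with $\|a\|_\infty\le\|a\|_2/\sqrt2$. All these results concern linear forms.

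Much less is known in higher degrees. A \emph{chaos of order $d$} is a polynomial
\[
h(x)=\sum_{S\subset\{1,\dots,n\},\ |S|=d}a_S\prod_{j\in S}x_j .
\]
For $1\le p\le q$, let $C_{p,q,d}$ be the least constant such that $\|h(\e)\|_q\le C_{p,q,d}\|h(\e)\|_p$ for all $n$ and all complex coefficients $a_S$. The product $(\e_1+\e_2)\cdots(\e_{2d-1}+\e_{2d})$ gives $C_{1,2,d}\ge2^{d/2}$, and it is widely believed (see \cite{IT}) that
\begin{equation}\label{eq:conj}
\|h\|_2\le 2^{d/2}\|h\|_1 .
\end{equation}
For $d=2$ and coefficients in a normed space, this conjecture goes back to Pe\l czy\'nski (see \cite{Ole}). Real hypercontractivity gives $C_{1,2,d}\le e^d$ \cite[Theorem 9.22]{OD}. Ivanisvili and Tkocz \cite{IT} improved this to $e^{d/2}$ using the complex hypercontractivity of Beckner \cite{Bec} and Weissler \cite{Wei}. As far as we know, $e^{d/2}$ is also the best previous bound for Gaussian and for uniform variables. The paper \cite{IT} identifies the exponential growth rate of $C_{p,q,d}$ when $\frac1p+\frac1q\le1$, and poses the remaining range as an open problem.

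Homogeneity is essential in \eqref{eq:conj}: for general polynomials of degree $d$ the base is at least $\sqrt3$ (see \cite{IX}, and \cite{EI} for upper bounds). On the other hand, for holomorphic polynomials in complex Gaussian or Steinhaus variables the optimal base is known to be $\sqrt{q/p}$ (see \cite{Jan,DM}). Our results show that real chaoses obey the holomorphic bound in many cases, including the exponents $p=1$, $q=2$ for Gaussian and uniform variables.

The starting point is short enough to give here. Let $G,G'$ be independent standard Gaussian vectors, and rotate them as in the Maurey--Pisier argument \cite{Pis}: $G^\theta=G\cos\theta+G'\sin\theta$. Then $h(G^\theta)h(G^{\theta+\pi/2})$ is a trigonometric polynomial of degree at most $2d$ in $\theta$, and its coefficient at $e^{2id\theta}$ is $i^dh(\frac{G-iG'}2)^2$. Hence
\begin{equation}\label{eq:idea}
\Big|h\Big(\frac{G-iG'}2\Big)\Big|^2\le\frac1{2\pi}\int_0^{2\pi}|h(G^\theta)|\,|h(G^{\theta+\pi/2})|\,\dd\theta .
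\end{equation}
The two factors on the right are independent, so taking expectations gives \eqref{eq:conj} for $h(G)$. To reach other distributions we replace independence by a martingale argument. To reach other exponents we pass to complex variables by means of mixed norms.

\section{Main results}

We write $\|Y\|_p=(\E|Y|^p)^{1/p}$ and $p'=p/(p-1)$. Coefficients are complex unless stated otherwise, and $X=(X_1,\dots,X_n)$.

Let $(\xi,\eta)$ be a rotationally invariant random vector in $\R^2$ with $\E\xi^2=1$ and $\E\xi^4<\infty$. Define the even function $\psi(s)=\E[\xi^2+\eta^2\mid\xi=s]-2$. We call $(\xi,\eta)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\E\,\psi(\xi)\psi(\eta)\le0 .
\end{equation}

\begin{theorem}\label{thm:L1}
Let $(\xi,\eta)$ be admissible and let $X_1,X_2,\dots$ be independent copies of $\xi$. Then every chaos $h$ of order $d$ satisfies
\[
\|h(X)\|_2\le2^{d/2}\|h(X)\|_1 .
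\]
In particular, this holds for standard Gaussian variables and for variables uniform on a symmetric interval.
\end{theorem}

A Gaussian pair is admissible by independence. If $\xi,\eta$ are two coordinates of a vector uniform on the sphere of radius $\sqrt m$ in $\R^m$, $m\ge2$, then $\E[\eta^2\mid\xi]=\frac{m-\xi^2}{m-1}$. Thus $\psi(s)=\frac{m-2}{m-1}(s^2-1)$ and $\mathrm{Cov}(\xi^2,\eta^2)\le0$, which gives \eqref{eq:adm}. The case $m=3$ is the uniform distribution. Random signs correspond to the excluded case $m=1$. For them, and for nearby distributions, we obtain the optimal base at larger $p$.

\begin{theorem}\label{thm:Rad}
There are universal constants $p_0<2$ and $\delta_0>0$ with the following property. Let $X_1,X_2,\dots$ be i.i.d.\ symmetric random variables with
\begin{equation}\label{eq:close}
\E X_1^2=1,\qquad\big\||X_1|-1\big\|_4\le\delta_0 .
\end{equation}
Then for every $p\in[p_0,2]$ and every chaos $h$ of order $d$,
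\[
\|h(X)\|_2\le(2/p)^{d/2}\|h(X)\|_p .
\]
\end{theorem}

The constants in both theorems are optimal up to a factor $O(d^{1/4})$, for every distribution covered (Lemma \ref{lm:lower} below). In particular
\[
\lim_{d\to\infty}C_{p,2,d}^{1/d}=\sqrt{2/p},\qquad p_0\le p\le2,
\]
which solves the problem from \cite{IT} for these exponents. The norm in \eqref{eq:close} is the $\mathsf W_4$-distance to the Rademacher law, so this growth rate is distributionally stable in the spirit of \cite{ENT}. H\"older's inequality with $\vartheta=2/p_0-1$ also gives $C_{1,2,d}\le(1+\vartheta)^{d/(2\vartheta)}$, whose base is strictly smaller than $\sqrt e$. Our proof uses compactness and gives no numerical value for $p_0$.

For Gaussian variables we can treat all $q\ge2$, without assuming multilinearity. The $d$-th Wiener chaos over $\R^n$ consists of the polynomials $f=e^{-\Delta/2}F$, where $F$ is homogeneous of degree $d$. Their norms are taken with respect to the standard Gaussian measure.

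\begin{theorem}\label{thm:Gauss}
Let $1\le p\le2\le q<\infty$ and $\frac1p+\frac1q\ge1$. Every $f$ in the $d$-th Wiener chaos satisfies
\[
\|f\|_q\le(q/p)^{d/2}\|f\|_p .
\]
\end{theorem}

For $f=(x_1+ix_2)^d$ we have $\|f\|_r=2^{d/2}\Gamma(\frac{rd}2+1)^{1/r}$. By Stirling's formula, the constant is therefore optimal up to a power of $d$, and taking real parts shows the same for real $f$. When $\frac1p+\frac1q\le1$, the optimal base is $\sqrt{q-1}$ for $p\le2$ and $\sqrt{(q-1)/(p-1)}$ for $p\ge2$, by hypercontractivity and Larsson-Cohn's asymptotics for Hermite polynomials \cite{LC,IT}. So the optimal base for Wiener chaos is now known whenever $1\le p\le q$ and $q\ge2$.

Finally, unlike \eqref{eq:Sza}, inequality \eqref{eq:conj} does not hold in the generality of Pe\l czy\'nski's formulation.

\begin{theorem}\label{thm:vec}
For every sufficiently large $d$ there is a chaos $h$ of order $d$, with coefficients in a finite-dimensional real normed space, such that
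\[
\big(\E\|h(\e)\|^2\big)^{1/2}>1.44^{\,d}\,\E\|h(\e)\|>0 .
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:L1}}

Theorems \ref{thm:L1} and \ref{thm:Rad} both follow from a criterion involving one variable.

\begin{lemma}\label{lm:crit}
Let $1\le p<2$, let $(\xi,\eta)$ be admissible, and put $Z=(\xi+i(p-1)\eta)/\sqrt p$. Let $X_1,\dots,X_n$ be independent random variables such that, for all $j$ and all $a,b\in\C$,
\begin{equation}\label{eq:crit}
\E\Big[\E\big(|a+bZ|^{p'}\,\big|\,\xi\big)^{p-1}\Big]\le\E|a+bX_j|^p .
\end{equation}
For $p=1$ the left-hand side means $\E|a+b\xi|$. If $f$ is a multilinear polynomial of degree at most $d$ whose part of degree $d$ has coefficients $(a_S)$, then
\[
\Big(\sum_{|S|=d}|a_S|^2\Big)^{1/2}\le(2/p)^{d/2}\|f(X)\|_p .
\]
\end{lemma}

When $p=1$ and $X_j$ is distributed as $\xi$, condition \eqref{eq:crit} is an equality. Since $\|h(X)\|_2^2=\sum|a_S|^2$, this proves Theorem \ref{thm:L1}. We prove the lemma in the next three subsections.

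\subsection{The leading coefficient}

Let $h$ be the part of $f$ of degree $d$, normalised so that $\sum|a_S|^2=1$. Take independent copies $(\xi_j,\eta_j)$ of $(\xi,\eta)$, independent of $X$, and set
\[
W_j=\frac{\xi_j+i\eta_j}{\sqrt2},\qquad Z_j=\frac{\xi_j+i(p-1)\eta_j}{\sqrt p},\qquad Z_j'=\frac{\eta_j-i(p-1)\xi_j}{\sqrt p}.
\]
From now on $W,Z,Z'$ denote the corresponding vectors in $\C^n$. With $\lambda=2/p-1$ and $\mathcal Z(w)=\sqrt{p/2}\,(w+\lambda\bar w)$, we have $Z=\mathcal Z(W)$ and $Z'=\mathcal Z(-iW)$.

For $|\zeta|=1$ we have $\zeta\mathcal Z(\bar\zeta w)=\sqrt{p/2}\,(w+\lambda\zeta^2\bar w)$. Hence $\zeta^df(\mathcal Z(\bar\zeta w))$ extends to a polynomial in $\zeta$ whose value at $0$ is $(p/2)^{d/2}h(w)$. Apply this to $w$ and to $-iw$, and multiply the two polynomials. By subharmonicity, for every $s>0$,
\[
\big((p/2)^d|h(w)|^2\big)^s\le\frac1{2\pi}\int_0^{2\pi}\big|f(\mathcal Z(e^{-i\theta}w))\,f(\mathcal Z(-ie^{-i\theta}w))\big|^s\dd\theta .
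\]
Let $\Lambda=|h(W)|^2$. Then $\E\Lambda=1$, so $\dd\Q=\Lambda\,\dd\mathbb P$ is a probability measure. Both $\Lambda$ and the law of $W$ are invariant under $W\mapsto e^{-i\theta}W$. Dividing the last inequality by $\Lambda^s$ and integrating against $\Q$ gives
\begin{equation}\label{eq:lead}
(p/2)^{ds}\le\E_\Q\bigg(\frac{|f(Z)f(Z')|}{\Lambda}\bigg)^s .
\end{equation}

\subsection{A substitute for independence}

Let $\F_j=\sigma(W_1,\dots,W_j)$ and $\Lambda_j=\E[\Lambda\mid\F_j]$. Put $L_j=\Lambda_j/\Lambda_{j-1}$, with $L_j=1$ when $\Lambda_{j-1}=0$. Then $\Lambda=\prod_jL_j$ almost surely. Define
\[
U_j=\E[L_j\mid\F_{j-1},\xi_j],\quad V_j=\E[L_j\mid\F_{j-1},\eta_j],\quad U=\prod_jU_j,\quad V=\prod_jV_j .
\]
The variables $\Lambda$, $U$ and $V$ are positive $\Q$-almost surely.

Since $h$ is affine in each variable,
\[
L_j=1+\alpha\xi_j+\beta\eta_j+\gamma(\xi_j^2+\eta_j^2-2)
\]
with real $\F_{j-1}$-measurable coefficients $\alpha,\beta,\gamma$. The law of $(\xi,\eta)$ is invariant under changing the sign of either coordinate. Therefore
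\[
U_j=1+\alpha\xi_j+\gamma\psi(\xi_j),\qquad V_j=1+\beta\eta_j+\gamma\psi(\eta_j),
\]
and $\E[U_jV_j\mid\F_{j-1}]=1+\gamma^2\E\psi(\xi)\psi(\eta)\le1$ by \eqref{eq:adm}. It follows that
\begin{equation}\label{eq:UV}
\E_\Q\frac{UV}{\Lambda}\le\E\,UV\le1 .
\end{equation}

\subsection{Proof of Lemma \ref{lm:crit}}

Let $\omega_j=(L_j/U_j)^{2-p}$, with $0/0=0$. Condition on $\F_{j-1}$ and $\xi_j$, and apply H\"older's inequality with exponents $\frac1{2-p}$ and $\frac1{p-1}$. Since $L_j/U_j$ has conditional mean at most $1$, assumption \eqref{eq:crit} gives
\[
\E\big[\omega_j|a+bZ_j|^p\,\big|\,\F_{j-1}\big]\le\E|a+bX_j|^p,\qquad a,b\in\C .
\]
For $p=1$ this is immediate, because then $Z_j=\xi_j$.

The polynomial $f$ is affine in its $j$-th variable, and $\omega_1,\dots,\omega_{j-1}$ are $\F_{j-1}$-measurable. Conditioning on $\F_{j-1}$ and $X_{j+1},\dots,X_n$, we can therefore remove $\omega_j$ and replace $Z_j$ by $X_j$, successively for $j=n,n-1,\dots,1$. The result is $\E\big[|f(Z)|^p\prod_j\omega_j\big]\le\|f(X)\|_p^p$. The same argument applies to the pairs $(\eta_j,-\xi_j)$. In terms of $\Q$,
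\[
\E_\Q\frac{|f(Z)|^p}{\Lambda^{p-1}U^{2-p}}\le\|f(X)\|_p^p,\qquad
\E_\Q\frac{|f(Z')|^p}{\Lambda^{p-1}V^{2-p}}\le\|f(X)\|_p^p .
\]
The product of these two integrands and $(UV/\Lambda)^{2-p}$ equals $(|f(Z)f(Z')|/\Lambda)^p$. Apply H\"older's inequality with weights $\frac1{4-p},\frac1{4-p},\frac{2-p}{4-p}$ and use \eqref{eq:UV}. With $s=\frac p{4-p}$ we get
\[
\E_\Q\bigg(\frac{|f(Z)f(Z')|}{\Lambda}\bigg)^s\le\|f(X)\|_p^{2s}.
\]
Together with \eqref{eq:lead}, this gives $(p/2)^d\le\|f(X)\|_p^2$.\hfill$\square$

\subsection{Optimality of the base}

\begin{lemma}\label{lm:lower}
Let $X_1,X_2,\dots$ be i.i.d.\ real random variables with mean $0$ and variance $1$, let $1\le p<2$, and let $d\ge1$. There is a real chaos $h\ne0$ of order $d$ with
\[
\|h(X)\|_2\ge c\,d^{-1/4}(2/p)^{d/2}\|h(X)\|_p,
\]
where $c>0$ is universal.
\end{lemma}

\begin{proof}
Let $e_d$ be the elementary symmetric polynomial of degree $d$. Put $Y_j=i^jX_j/\sqrt n$ and $h_n=d!\,e_d(Y_1,\dots,Y_n)$. As $n\to\infty$, the sum $\sum_jY_j$ converges in law to a standard complex Gaussian variable $g$. For every $k\ge2$, the sum $\sum_jY_j^k$ tends to $0$ in probability. By Newton's identities, $h_n\to g^d$ in law.

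Moreover, $\|h_n\|_2^2=d!^2\binom ndn^{-d}\to d!$. Uniform integrability then gives $\|h_n\|_p\to\Gamma(\frac{pd}2+1)^{1/p}$. By Stirling's formula, the limiting ratio is of order $d^{\frac14-\frac1{2p}}(2/p)^{d/2}$. Passing to the real or the imaginary part loses at most a factor $\sqrt2$.
\end{proof}

\section{Proof of Theorem \ref{thm:Rad}}

We use Lemma \ref{lm:crit} with $(\xi,\eta)=\sqrt2(\cos\phi,\sin\phi)$, where $\phi$ is uniform on $[0,2\pi]$. Here $\psi=0$, and given $\xi$ only the sign of $\eta$ is random. The left-hand side of \eqref{eq:crit} becomes
\[
N_p(a,b)=\E\bigg(\frac{|a+bZ|^{p'}+|a+b\bar Z|^{p'}}2\bigg)^{p/p'},\qquad Z=\sqrt{\tfrac2p}\,\big(\cos\phi+i(p-1)\sin\phi\big).
\]
So the theorem reduces to the following statement.

\begin{lemma}\label{lm:two}
There are $p_0<2$ and $\delta_0>0$ such that $N_p(a,b)\le\E|a+bX_1|^p$ for all $a,b\in\C$, all $p\in[p_0,2]$ and all symmetric $X_1$ satisfying \eqref{eq:close}.
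\end{lemma}

By homogeneity we may assume that $|b|\le1$ and $a=\sqrt{1-|b|^2}$. Throughout, $\frac32\le p\le2$, $\e$ is a random sign, and $C$ denotes universal constants. Set
\[
R(p,b)=\E|a+b\e|^p-N_p(a,b).
\]
Then $R(2,b)=0$. The map $(p,u,v)\mapsto(|u|^{p'}+|v|^{p'})^{p/p'}$ is continuously differentiable on $(1,\infty)\times\C^2$, so $\partial_pR$ is jointly continuous.

\subsection{The derivative at $p=2$}

\begin{lemma}\label{lm:der}
For $|b|\le1$ we have $-\partial_pR(2,b)\ge|b|^4/192$.
\end{lemma}

\begin{proof}
Let $\tau=2a|b|$ and $t=2a\re b$, so that $|t|\le\tau\le1$. Put $g=|a+be^{i\phi}|^2$. This variable is distributed as $1+\tau\cos\phi$, and its average over $\pm\phi$ is $\bar g=1+t\cos\phi$. Write $\ell(u)=u\log u$.

The quantity $N_p$ depends on $p$ through $Z$, through the outer exponent $p$, and through the inner exponent $p'$. We have $\E|Z|^2=(1+(p-1)^2)/p$, and $\partial_pp'=-1$ at $p=2$. The three contributions to $2\partial_pN_p$ at $p=2$ are therefore $|b|^2$, $\E\ell(\bar g)$ and $\E\ell(\bar g)-\E\ell(g)$. Thus
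\[
-2\partial_pR(2,b)=|b|^2+2\E\ell(1+t\cos\phi)-\E\ell(1+\tau\cos\phi)-\E\ell(1+t\e).
\]
Let $m_k=\E\cos^{2k}\phi=4^{-k}\binom{2k}k$. The even part of $\ell(1+u)$ is $\sum_{k\ge1}\frac{u^{2k}}{2k(2k-1)}$, and
\[
|b|^2-(|b|^2-a^2)_+=\frac{1-\sqrt{1-\tau^2}}2=\sum_{k\ge1}\frac{km_k\tau^{2k}}{2k(2k-1)} .
\]
Consequently,
\[
-2\partial_pR(2,b)=(|b|^2-a^2)_++\sum_{k\ge1}\frac{(k-1)m_k\tau^{2k}-(1-2m_k)t^{2k}}{2k(2k-1)} .
\]
Since $m_k\le\frac12$ and $|t|\le\tau$, the $k$-th numerator is at least $((k+1)m_k-1)\tau^{2k}$. The sequence $(k+1)m_k$ is increasing and starts with $1,\frac98$. So the series is at least $\tau^4/96$.

If $|b|\le a$, then $\tau\ge|b|$ and we are done. Otherwise $|b|^2-a^2=\sqrt{1-\tau^2}$, and $\sqrt{1-\tau^2}+\tau^4/96\ge1/96$.
\end{proof}

\subsection{Random signs}

We claim that, for some $p_0\in[\frac32,2)$,
\begin{equation}\label{eq:gap}
R(p,b)\ge\frac{2-p}{400}\,|b|^4,\qquad p_0\le p\le2,\quad|b|\le1 .
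\end{equation}
For $|b|\ge\frac14$ this follows from Lemma \ref{lm:der} and the uniform continuity of $\partial_pR$.

For $|b|\le\frac14$, write $b=b_1+ib_2$. In this region $R$ is real analytic in $(p,b_1,b_2)$ and even in $b$. For $u\ne0$ and small $v$,
\[
\|u+v\e\|_r^2=|u|^2+|v|^2+(r-2)\frac{(\re\bar uv)^2}{|u|^2}+O(|v|^4).
\]
Put $B=(p-1)b_1^2+b_2^2$. The expansion gives $\E|a+b\e|^p=a^p+\frac p2a^{p-2}B+O(|b|^4)$. Using it with $r=p'$, $u=a+b\re Z$ and $v=ib\im Z$, we also get
\[
N_p(a,b)=a^p+\frac p2a^{p-2}\Big(B\,\E(\re Z)^2+\frac B{p-1}\,\E(\im Z)^2\Big)+O(|b|^4).
\]
Here $\E(\re Z)^2=1/p$ and $\E(\im Z)^2=(p-1)^2/p$, so the bracket equals $B$. Hence, for every $p$, all Taylor coefficients of $R$ in $b$ of order at most $3$ vanish. By analyticity, $|\partial_p^2R|\le C|b|^4$. Taylor's formula in $p$ and Lemma \ref{lm:der} now give \eqref{eq:gap}, after increasing $p_0$ if necessary.

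\subsection{Proof of Lemma \ref{lm:two}}

Fix $p$ and $b$, and let $D(v)=\E|a+v\e|^p-\E|a+v\e|^2$ for $v\in\C$. Since $|\partial_p(pu^{p-1})|\le C(1+u^2)$ for $u\ge0$,
\begin{equation}\label{eq:grad}
|\nabla D(v)|\le C(2-p)(1+|v|^2).
\end{equation}
If $|b|\ge\frac14$, put $Q=0$. If $|b|<\frac14$, let $Q$ be the quadratic term in the Taylor expansion of $D$ at $0$. In the latter case $D$ is even, is real analytic in $(p,a,v)$ for $|v|\le\frac12$, and vanishes when $p=2$. Therefore $|\nabla Q(v)|\le C(2-p)|v|$ everywhere, and
\[
|\nabla(D-Q)(v)|\le C(2-p)|v|^3
\]
for $|v|\le\frac12$. By \eqref{eq:grad}, this bound extends to all $v$. In both cases the function $K(s)=(D-Q)(sb)$ satisfies
\[
|K'(s)|\le C(2-p)|b|^4(1+s^3),\qquad s\ge0 .
\]

Since $X_1$ is symmetric with $\E X_1^2=1$, the quadratic terms cancel and
\[
\E|a+bX_1|^p-\E|a+b\e|^p=\E K(|X_1|)-K(1).
\]
By H\"older's inequality, if $\delta_0\le1$ then the right-hand side is at most $C(2-p)|b|^4\delta_0$ in absolute value. For small $\delta_0$, this is absorbed by \eqref{eq:gap}.\hfill$\square$

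\section{Proof of Theorem \ref{thm:Gauss}}

We may assume that $p<2$ and $f=e^{-\Delta/2}F\ne0$. For $x,y\in\R^n$ and $z\in\C$, define
\[
H(z;x,y)=\big(e^{-z\Delta/2}F\big)\bigg(\frac{(x+iy)+z(x-iy)}2\bigg).
\]
This is a polynomial in $z$. Write $x_\theta+iy_\theta=e^{-i\theta}(x+iy)$. The homogeneity of $F$ gives
\begin{equation}\label{eq:cov}
|H(ze^{2i\theta};x,y)|=|H(z;x_\theta,y_\theta)| .
\end{equation}
For $1\le r<\infty$, let $\lambda_r=\frac2r-1$ and
\[
M_r=\Big\|\,\|H(\lambda_r;x,y)\|_{L_{r'}(y)}\Big\|_{L_r(x)},
\]
where both norms are Gaussian. The theorem is a consequence of the next two lemmas.

\begin{lemma}\label{lm:HY}
We have $r^{d/2}M_r\le\|f\|_r$ for $1\le r\le2$, and $\|f\|_r\le r^{d/2}M_r$ for $r\ge2$.
\end{lemma}

\begin{lemma}\label{lm:mono}
If $1\le p<2\le q<\infty$ and $\frac1p+\frac1q\ge1$, then $M_q\le M_p$.
\end{lemma}

\subsection{Proof of Lemma \ref{lm:HY}}

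We apply the Hausdorff--Young inequality in one of two variables, as in Lieb's work on ambiguity functions \cite{Lieb}. The operator $T_z\varphi(y)=(e^{(1-z^2)\Delta/2}\varphi)(zy)$ multiplies the $k$-th Wiener chaos by $z^k$. Beckner's theorem \cite{Bec} states that, for every polynomial $\varphi$,
\begin{equation}\label{eq:Bec}
\|T_{\pm i\sqrt{r-1}}\,\varphi\|_{r'}\le\|\varphi\|_r,\qquad1\le r\le2 .
\end{equation}
Let $\varphi_x(y)=f\big((x+\sqrt{r-1}\,y)/\sqrt r\big)$, so that $\big\|\|\varphi_x\|_r\big\|_{L_r(x)}=\|f\|_r$. By the homogeneity of $F$,
\[
T_{i\sqrt{r-1}}\,\varphi_x(y)=\big(e^{(r-2)\Delta/2}F\big)\bigg(\frac{x+i(r-1)y}{\sqrt r}\bigg)=r^{d/2}H(\lambda_r;x,y).
\]
For $r\le2$, apply \eqref{eq:Bec} for each $x$. For $r\ge2$, the inverse of $T_{i\sqrt{r-1}}$ is $T_{-i\sqrt{r'-1}}$, which is a contraction from $L_{r'}$ to $L_r$ by \eqref{eq:Bec}.\hfill$\square$

\subsection{Proof of Lemma \ref{lm:mono}}

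Let $\mu$ be a probability measure on $\R^n\times\R^n$ with finite relative entropy $\mathcal D$ with respect to the Gaussian measure. Let $\mathcal D_\theta$ be the relative entropy of the law of $x_\theta$ under $\mu$. We need two standard facts.

First, apply the Gibbs variational inequality in $y$ and then in $x$. For $g\ge0$ this gives
\begin{equation}\label{eq:Gibbs}
\E_\mu\log g\le\log\big\|\|g\|_{L_{r'}(y)}\big\|_{L_r(x)}+\frac{\mathcal D}{r'}+\lambda_r\mathcal D_0 .
\end{equation}
For $r>1$, equality holds when the Gaussian density of $\mu$ is proportional to $g^{r'}\|g(x,\cdot)\|_{r'}^{r-r'}$.

Second, if $m$ is a positive measure of total mass $|m|$ with $\int e^{2i\theta}\dd m(\theta)=0$, then
\begin{equation}\label{eq:BL}
\int\mathcal D_\theta\,\dd m(\theta)\le\frac{|m|}2\,\mathcal D .
\end{equation}
This is the entropic form of the geometric Brascamp--Lieb inequality (see \cite{CC}), and we recall the reason. If $\varrho$ is the Gaussian density of $\mu$, the relative Fisher information of $x_\theta$ is at most $\E_\mu|\cos\theta\,\nabla_x\log\varrho+\sin\theta\,\nabla_y\log\varrho|^2$. Integrating in $m$ gives the analogue of \eqref{eq:BL} for Fisher information. Integrating this along the Ornstein--Uhlenbeck flow, which commutes with taking marginals, gives \eqref{eq:BL}.

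Now choose the measure $\mu$ that gives equality in \eqref{eq:Gibbs} for $r=q$ and $g=|H(\lambda_q;\cdot,\cdot)|$. Its density has polynomial growth, so $\mathcal D<\infty$ and $\log g\in L_1(\mu)$.

The assumption on the exponents says that $0\le-\lambda_q\le\lambda_p$. Let $P$ be the harmonic measure of the disc $\{|z|\le\lambda_p\}$ at the point $\lambda_q$, parametrised by $z=\lambda_pe^{2i\theta}$. It is a point mass if $\lambda_q=-\lambda_p$. By subharmonicity in $z$ and \eqref{eq:cov},
\[
\log|H(\lambda_q;x,y)|\le\int\log|H(\lambda_p;x_\theta,y_\theta)|\,\dd P(\theta).
\]
Integrate against $\mu$, and for each $\theta$ apply \eqref{eq:Gibbs} with $r=p$ in the coordinates $(x_\theta,y_\theta)$. We obtain
\[
\log M_q-\log M_p\le\lambda_p\int\mathcal D_\theta\,\dd P(\theta)-\lambda_q\mathcal D_0-\Big(\frac1p-\frac1q\Big)\mathcal D .
\]
The measure $m=\lambda_pP-\lambda_q\delta_0$ is positive and has mass $2(\frac1p-\frac1q)$. It satisfies $\int e^{2i\theta}\dd m=0$, because harmonic measure has barycentre $\lambda_q$. By \eqref{eq:BL}, the right-hand side is nonpositive.\hfill$\square$

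\section{Proof of Theorem \ref{thm:vec}}

Let $K_d$ be the supremum of $(\E\|h(\e)\|^2)^{1/2}/\E\|h(\e)\|$ over nonzero chaoses of order $d$ with values in the real spaces $\ell_\infty^k$, $k\ge1$. Multiplying the coordinates of two chaoses in disjoint sets of variables shows that $K_{d+d'}\ge K_dK_{d'}$. By Fekete's lemma, $K_d^{1/d}$ converges to $\kappa=\sup_dK_d^{1/d}$. Since $5/\sqrt{12}>1.44$, it suffices to rule out $\kappa<5/\sqrt{12}$.

Let $\varphi(z)=\frac{z^2}2+\frac{z^2-z^4}{12}$. For $N>0$ and $t\in[-1,1]$, define polynomials $g_d$ by
\[
\Phi_t(z,s)=\exp\Big(N\varphi(tz)+\sqrt Nzs-\frac{Nz^2}2\Big)=\sum_{d\ge0}z^dg_d(t,s).
\]
Then $g_d(t,s)=\sum_{k=0}^dc_{d,k}\,t^{d-k}\mathrm{He}_k(s)$, where the $c_{d,k}$ are real and $\mathrm{He}_k$ are the monic Hermite polynomials. Below, $G$ is a standard Gaussian variable.

\begin{lemma}\label{lm:sup}
We have $\E\sup_{|t|\le1}|g_d(t,G)|\le(d+1)^2e^{N/2}$.
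\end{lemma}

\begin{proof}
Let $z=e^{i\theta}$, $u=t^2$ and $c=\cos^2\theta$. Then
\begin{align*}
\frac1N\log\E|\Phi_t(z,G)|&=\re\varphi(tz)+\frac12(\im z)^2\\
&=\frac12-\frac{c(1-u)+u(1-c)}2+\frac{u(1-u)(2c-1)+u^2(1-c)(8c-2)}{12}.
\end{align*}
The last numerator is at most $c(1-u)+6u(1-c)$, so the whole expression is at most $\frac12$. Cauchy's formula gives $\E|g_d(t,G)|\le e^{N/2}$ for each $t$. Finally, expanding in Legendre polynomials shows that every polynomial $Q$ of degree at most $d$ satisfies $\sup_{[-1,1]}|Q|\le(d+1)^2\cdot\frac12\int_{-1}^1|Q|$.
\end{proof}

For $x,y,w\in\{-1,1\}^m$, write $wy$ for the coordinatewise product and put
\[
h_w(x,y)=\sum_{k=0}^dc_{d,k}\,\frac{k!\,e_k(x)}{m^{k/2}}\cdot\frac{(d-k)!\,e_{d-k}(wy)}{m^{d-k}} .
\]
Then $h=(h_w)_w$ is a chaos of order $d$ in $(x,y)$ with values in $\ell_\infty^{2^m}$. As $w$ varies, $v=wy$ runs over the whole cube. Uniformly in $v$, we have $j!\,e_j(v)/m^j=(\frac1m\sum_iv_i)^j+O_j(1/m)$.

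For uniformly random $x$, the variables $k!\,e_k(x)/m^{k/2}$ are bounded in $L_2$ and converge jointly in law to $\mathrm{He}_k(G)$. Hence, as $m\to\infty$, the norm $\|h\|$ is bounded in $L_2$ and converges in law to $\sup_{|t|\le1}|g_d(t,G)|$. By Fatou's lemma, uniform integrability and Lemma \ref{lm:sup},
\[
\|g_d(1,G)\|_2\le\kappa^d(d+1)^2e^{N/2}.
\]

Suppose that $\kappa<1/r$, where $r=\sqrt{12}/5$. Summing the series for $\Phi_1(r,G)$ gives
\[
\exp\big(N(\varphi(r)+r^2/2)\big)=\|\Phi_1(r,G)\|_2\le e^{N/2}\sum_{d\ge0}(d+1)^2(\kappa r)^d .
\]
The series converges and does not depend on $N$. But $\varphi(r)+r^2/2=0.5008>\frac12$, which is a contradiction for large $N$.\hfill$\square$

\section{Concluding remarks}

\begin{remark}
We have not proved \eqref{eq:conj} for scalar Rademacher chaoses, and Lemma \ref{lm:crit} cannot do so. At $p=1$, condition \eqref{eq:crit} implies that $X_j$ dominates $\xi$ in the convex order. If their variances are equal, they then have the same law, and a random sign is not a marginal of a rotationally invariant planar vector. Theorem \ref{thm:vec} shows that a proof of the conjecture has to use the fact that the coefficients are scalars. For fixed $d$, Theorem \ref{thm:L1} and the invariance principle \cite{MOO} do give \eqref{eq:conj} with constant $2^{d/2}+o(1)$ for real Rademacher chaoses of norm one whose influences tend to $0$.
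\end{remark}

\begin{remark}
For the arcsine variables $X_j=\sqrt2\cos\phi_j$, the conclusion of Theorem \ref{thm:Rad} holds for all $p\in[1,2]$. Indeed, apply Beckner's two-point inequality \cite{Bec} to the sign of $\eta$. It bounds $N_p(a,b)$ by $\E|a+b(\xi+\sqrt{p-1}\,\eta)/\sqrt p|^p=\E|a+b\xi|^p$, so \eqref{eq:crit} holds.
\end{remark}

\begin{remark}
For Wiener chaos, the bound $\|f\|_2\le(2/p)^{d/2}\|f\|_p$ also holds for $0<p<1$. Using subharmonicity of the $p$-th power in \eqref{eq:idea} gives $2^{-d/2}\|F(W)\|_{2p}\le\|f\|_p$, where $W$ is a standard complex Gaussian vector. Janson's holomorphic hypercontractivity \cite{Jan} gives $\|f\|_2=\|F(W)\|_2\le p^{-d/2}\|F(W)\|_{2p}$.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{thm:Gauss} extends to $1\le p<q<2$. For random signs it does not extend to this whole range. The product $(\e_1+\e_2)\cdots(\e_{2d-1}+\e_{2d})$ gives the base $2^{1/p-1/q}$, which exceeds $\sqrt{q/p}$ when $p=1<q<2$.
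\end{remark}

\end{document}
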